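# Infinitely many confinement-induced resonances in anisotropic waveguides with a hard wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zero-range *s*-wave collision of two atoms in a waveguide bounded by a smooth hard wall. The shape of the wall and the smooth potential inside it are arbitrary. We prove that identical atoms always have infinitely many confinement-induced resonances, with bounded gaps in the inverse scattering length. Their strengths follow an inverse sixth-power law on average, and we obtain its coefficient in closed form. The law holds at every single-mode collision energy and for every mass ratio. Its coefficient vanishes only at the mass ratio $3+2\sqrt2$. The single resonance of an anisotropic harmonic trap therefore acquires infinitely many companions when a wall is added at any distance.

## I. Introduction

Tight transverse confinement turns an ultracold gas into a one-dimensional (1D) system whose coupling constant $g_{1D}$ can be tuned through the three-dimensional scattering length $a$. In a harmonic waveguide, $g_{1D}$ diverges at one value of $a$ [1]. This confinement-induced resonance (CIR) occurs when a bound state of the closed transverse channels reaches threshold [2].

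Haller *et al.* saw the associated loss feature split in an anisotropic trap [3]. Peng *et al.* then showed that a harmonic trap has exactly one zero-energy CIR at any anisotropy [4], as did Zhang and Zhang [5]. The splitting was later traced to anharmonic coupling between center-of-mass and relative motion [6,7], a mechanism recently extended to multiwell traps [8].

Much less is known about the whole set of resonances in a strongly anharmonic guide, such as a box trap [9]. Peano *et al.* reduced the general problem to the spectrum of an integral operator [10]. They noted that symmetry permits infinitely many CIRs, but an eigenvalue produces a resonance only if it couples to the open channel. Zhang and Greene solved a square tube with one atom fixed on the axis, which gives one CIR [11]. Several resonances have been found numerically in quasi-2D box and heteronuclear traps [12,13]. To our knowledge, these studies and their successors give no law for the number or strengths of the high resonances.

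In this paper we prove such a law, with no expansion in the anharmonicity. Write

$$g_{1D}=\frac{2\pi\hbar^2}{\mu}\sum_n\frac{w_n}{1/a-\lambda_n},\tag{1}$$

where $\mu$ is the reduced mass, so that each strength $w_n>0$ marks a CIR at $1/a=\lambda_n$. Measure lengths in units of the size of the cross-section. We show that, uniformly for $\Lambda\ge2$ and $L\ge1$,

$$\boxed{\sum_{\Lambda<\lambda_n\le\Lambda+L}\lambda_n^6\,w_n=AL+O(\sqrt L)}\tag{2}$$

with

$$A=\frac{\cos^2 2\beta\,(\cos\beta+\beta\sin\beta)^2}{8\pi^2}\oint(\partial_n\phi_1)^2(\partial_n\phi_2)^2\,d\sigma .\tag{3}$$

Here $\phi_{1,2}$ are the normalized transverse ground states, the integral runs along the wall, and $\sin\beta=(m_1-m_2)/(m_1+m_2)$ with $|\beta|<\pi/2$.

Section II derives Eqs. (1)–(3). Section III discusses the number of resonances and the effects of anisotropy and mass ratio, and Sec. IV concludes.

## II. CIRs in a waveguide with a hard wall

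### A. The scattering amplitude

The atoms move freely along $z$ and are confined to a cross-section $\Omega$ bounded by a smooth closed curve. They feel transverse potentials $V_j$ that are smooth up to the wall. With $\hbar=2\mu=1$ and $z$ the relative coordinate, the free Hamiltonian is

$$-\partial_z^2+h_1+h_2,\qquad h_j=-D_j\nabla^2+V_j-e_j,\qquad D_j=\mu/m_j,$$

with Dirichlet conditions on the wall. The constants $e_j$ place the ground states $\phi_j>0$ at zero energy. We set

$$c=\sqrt{D_1D_2}=\tfrac12\cos\beta,\qquad \chi=\phi_1\phi_2 .$$

The interaction is the contact condition $\Psi\to u(x)(1/r-1/a)$ when both atoms approach the transverse point $x$. The energy $E=k^2\ge0$ lies anywhere below the first excited transverse threshold.

We follow Ref. [10]. Let $K_j$ be the kernel of $e^{-th_j}$, and let $P_t$ be the operator on $L^2(\Omega)$ with kernel

$$P_t(x,y)=4\pi t\,e^{Et}K_1(t;x,y)K_2(t;x,y).$$

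The contact amplitude $u$ radiates an open-channel wave of amplitude $f_e=2\pi i\langle\chi,u\rangle/k$. It also produces a closed-channel wave, which behaves at contact as $u/|z|-Mu$, where

$$M=\int_0^\infty\frac{dt}{\sqrt{4\pi t^3}}\Big[1-P_t+4\pi te^{Et}|\chi\rangle\langle\chi|\Big].\tag{4}$$

The contact condition becomes $(M-1/a)u=(1+f_e)\chi$. Solving for $f_e$ gives

$$g_{1D}\equiv\frac k\mu\frac{\operatorname{Re}f_e}{\operatorname{Im}f_e}=\frac{2\pi}{\mu}\langle\chi,(1/a-M)^{-1}\chi\rangle .$$

We define $M$ first on test functions (smooth, with compact support in $\Omega$) and take its Friedrichs extension. Its spectrum is discrete, as shown below. Equation (1) follows, with $\lambda_n$ the distinct eigenvalues and $w_n$ the squared norm of the projection of $\chi$ on the $n$th eigenspace.

As a check, take identical atoms in a harmonic trap with $\omega_x=\eta\omega_y$ and no wall. At $E=0$,

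$$P_t\chi=\chi\prod_{i=x,y}\Big(\frac{2\omega_it}{1-e^{-2\omega_it}}\Big)^{1/2},$$

so $\chi$ is an eigenvector of $M$. Equation (1) then has one term, with $\lambda=\mathcal C(\eta)/d$ and $w=\sqrt\eta/\pi d^2$, where $d=(\mu\omega_y)^{-1/2}$ and $\mathcal C$ is the constant of Ref. [4]. This is the result of that paper.

### B. The closed-channel operator

Below, $C$ denotes positive constants that may depend on $\Omega$, $V_j$, the masses, $E$ and the order of a derivative. The symbol $\mathcal G$ denotes a bound of the form $Ct^{-1}e^{-|x-y|^2/Ct}$.

In a thin collar along the wall we write $x=(\sigma,\rho)$ and $y=(\sigma',\rho')$, with $\sigma$ the arc length and $\rho\le\rho_0$ the distance to the wall. The area element is $J\,d\sigma\,d\rho$ with $J=1+O(\rho)$. We extend $\rho$ smoothly to the interior, with $\rho\ge\rho_0$ there.

**Heat kernels.** We use the standard short-time estimates for Dirichlet kernels [14]. Extend $V_j$ smoothly to the plane and write $K_j=K^0-I$, where $K^0$ is the whole-plane kernel. Let $\Gamma$ be the free Gaussian kernel. Let $\hat\Gamma$ and $\hat I$ be the same Gaussian with $|x-y|^2$ replaced by $(\sigma-\sigma')^2+(\rho\mp\rho')^2$, respectively. For $t\le1$, we have $K^0=\Gamma[1+O(t)]$, where all derivatives of the bracket are $O(t)$, and

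$$\begin{aligned}|\nabla_x^lI|&\le t^{-l/2}e^{-(\rho+\rho')^2/Ct}\mathcal G&&(l\ge0),\\ |\nabla_x^l(I-\hat I)|&\le t^{(1-l)/2}e^{-(\rho+\rho')^2/Ct}\mathcal G&&(l=0,1).\end{aligned}\tag{5}$$

The second line holds in the collar and is the first-order method of images. The mirror Gaussian matches $\Gamma$ on the wall and solves the heat equation up to a source of relative size $t^{-1/2}$. Duhamel's formula then gives a relative error $t^{1/2}$.

The true and flat squared distances differ by $O[(\rho+\rho'+|\sigma-\sigma'|)(\sigma-\sigma')^2]$. Hence

$$|\partial_\rho^l(\Gamma-\hat\Gamma)|\le(\sqrt t+\rho)\,t^{-l/2}\mathcal G\qquad(l=0,1).\tag{6}$$

For a flat wall with $V_j=E=0$, the kernel $P_t$ equals $p_t(\rho,\rho')\gamma_t(\sigma-\sigma')$. Here $\gamma_t(\sigma)=(4\pi c^2t)^{-1/2}e^{-\sigma^2/4c^2t}$ and

$$p_t=\frac{1}{\sqrt{4\pi c^2t}}\sum_\pm\Big[e^{-(\rho\pm\rho')^2/4c^2t}-e^{-(\rho^2+\rho'^2\pm2\rho\rho'\sin\beta)/4c^2t}\Big].$$

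Separate the terms that contain an image by writing

$$P_t=e^{c^2t\nabla^2}(x,y)[1+O(t)]+Q_t,\qquad p_t=e^{c^2t\partial^2}(\rho,\rho')+q_t .$$

Then $Q_t$ obeys the first bound in (5). Both $K_j$ and $\hat\Gamma-\hat I$ vanish at $\rho=0$, so integrating their normal derivatives gains a factor $\rho/\sqrt t$ for each atom. Equations (5) and (6) therefore give

$$|\nabla_x^lP_t|\le(\rho^2/t)\min(\rho,\sqrt t)^{-l}\,\mathcal G,\tag{7}$$

and, in the collar,

$$|Q_t-q_t\gamma_t|\le\sqrt t\,e^{-(\rho+\rho')^2/Ct}\mathcal G,\tag{8}$$

$$|P_t-p_t\gamma_t|\le(\sqrt t+\rho)(\rho^2/t)\,\mathcal G.\tag{9}$$

Because $E$ lies below the excited thresholds, the long-time integral in (4) converges, and

$$M=\int_0^1\frac{dt}{\sqrt{4\pi t^3}}(1-P_t)+\text{const}+S .\tag{10}$$

The kernel of $S$ is smooth up to the wall and vanishes there to second order.

**Discreteness.** The operator $P_t$ is nonnegative, since its kernel is a product of positive definite kernels. For $t\le1$ it has norm at most $e^{Ct}$ and trace at most $C/t$. Keeping only the times $\tau<t<2\tau$ in (10) gives

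$$M+C\ge C^{-1}\tau^{-1/2}(1-\bar P),$$

where $\bar P$ is an average of $e^{-Ct}P_t$ over these times. At most $2\operatorname{Tr}\bar P\le C/\tau$ eigenvalues of $\bar P$ exceed $1/2$. By the min-max principle, $M$ has discrete spectrum, with at most $C\Lambda^2$ eigenvalues below $\Lambda\ge1$.

**Action near the wall.** Call $\psi$ a *layer of width* $\varepsilon$ if it is supported where $\rho$ is comparable to $\varepsilon$ and $|\nabla^l\psi|\le C\varepsilon^{-l}$ for each $l$. For a layer with $\varepsilon\le C$,

$$|\nabla^lM\psi|\le C\,\frac{\rho^{2-l}\varepsilon}{(\rho+\varepsilon)^4}.\tag{11}$$

To see this, first let $\rho\ll\varepsilon$ or $\rho\gg\varepsilon$. The integral of $\mathcal G$ over the layer is then at most $C\varepsilon t^{-1/2}e^{-(\rho+\varepsilon)^2/Ct}$, and inserting (7) in (10) gives (11).

If $\rho$ is comparable to $\varepsilon$, the same estimate without the exponential handles $t>\varepsilon^2$. For $t<\varepsilon^2$, Taylor expansion of the Gaussian part and the bound on $Q_t$ give $|\nabla^l(1-P_t)\psi|\le Ct\varepsilon^{-2-l}$, which also integrates to (11). The last two terms of (10) satisfy (11) directly.

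Let $\mathcal S^s$ be the class of smooth functions with $|\nabla^l\psi|\le C\rho^{s-l}$ for each $l$. Such a function is a sum of $\varepsilon^s$ times layers of widths $\varepsilon=2^{-i}$. A layer has $\|\psi\|\le C\varepsilon^{1/2}$ and, by (11), $\|M\psi\|\le C\varepsilon^{-1/2}$. Summing these bounds and (11) shows that

$$\mathcal S^s\subset\operatorname{Dom}M,\qquad M\mathcal S^s\subset\mathcal S^{s-1}\qquad(\tfrac12<s<3).\tag{12}$$

### C. Two atoms at a flat wall

The flat-wall counterpart of $M$ is the nonnegative operator

$$M_w=\int_0^\infty\frac{dt}{\sqrt{4\pi t^3}}(1-p_t)$$

on the half-line $\rho>0$. It is scale covariant, a feature of resonant pairs near a mirror exploited by Tan [15]. We test it on powers, as is customary for nonlocal operators of this type [16].

Performing the time integral gives the finite-part kernel $-(c/\pi)\Xi$, where

$$\Xi=\sum_\pm\Big[\frac1{(\rho\pm\rho')^2}-\frac1{\rho^2+\rho'^2\pm2\rho\rho'\sin\beta}\Big]\ge0 .$$

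Set $\rho=1$ and integrate against $\rho'^s$ with $|\operatorname{Re}s|<1$. The first pair of terms gives $\pi s\tan(\pi s/2)$. The subtracted pair gives $\pi\cos s\beta/[\cos\beta\cos(\pi s/2)]$. Since $\Xi=O(\rho'^2)$ at zero and $O(\rho'^{-4})$ at infinity, the result continues to $|\operatorname{Re}s|<3$:

$$M_w\rho^s=c\,\nu(s)\rho^{s-1},\qquad\nu(s)=\frac{\cos s\beta/\cos\beta-s\sin(\pi s/2)}{\cos(\pi s/2)} .\tag{13}$$

In particular,

$$\nu(0)=\frac1{\cos\beta},\quad\nu(1)=\frac2\pi(1+\beta\tan\beta),\quad\nu(2)=-\frac{\cos2\beta}{\cos\beta}.\tag{14}$$

**Self-adjointness.** On the line $s=\frac12+iy$, positivity of $\Xi$ gives $\operatorname{Re}\nu(s)\ge\nu(\frac12)>0$, and $\nu(s)\sim|y|$ at large $|y|$. The square root of the Dirichlet Laplacian has the symbol $s\cot(\pi s/2)$, with the same two properties.

By the Mellin–Plancherel identity, every convex combination $N$ of that operator and $M_w/c$ has $\|Ng\|$ uniformly comparable to $\|g'\|$. Thus $\|(N\pm i)g\|$ is uniformly comparable to the $H^1$ norm. The maps $N\pm i:H^1_0\to L^2$ are onto at the Dirichlet end, and hence at both ends by the method of continuity. So $M_w$ is self-adjoint on $H_0^1$, and test functions form a core.

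**Spectral weight of a step.** Choose a smooth $g_0(\rho)$ that equals 1 near zero and vanishes for $\rho\ge\rho_0/4$. Put $\theta(\rho)=g_0(\rho)-g_0(2\rho)$ and $\theta_i(\rho)=\theta(2^i\rho)$. Then $\sum_{i\ge0}\theta_i=g_0$ and $\sum_{i\in\mathbb Z}\theta_i=1$.

Let $\Pi_\lambda$ project on $M_w>\lambda$. Scaling gives $\|\Pi_\lambda\theta_i\|\le C\min(2^{-i/2},2^{i/2}/\lambda)$. The vector

$$G_\lambda=\sum_{i\in\mathbb Z}\Pi_\lambda\theta_i=\lim_{i\to\infty}\Pi_\lambda\, g_0(2^{-i}\rho)$$

therefore exists, and $\|G_\lambda-\Pi_\lambda g_0\|\le C/\lambda$.

This vector does not depend on the cutoff $g_0$. Indeed, two cutoffs differ by a test function $h$, and $\|\Pi_\lambda h(2^{-i}\rho)\|\le2^{-i/2}\|M_wh\|/\lambda\to0$. Dilation covariance then implies $\|G_\lambda\|^2=\kappa/\lambda$ for some constant $\kappa$.

To find $\kappa$, integrate over $1<\lambda<2$ and rescale each term of the absolutely convergent double sum:

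$$\begin{aligned}\kappa\ln2&=\sum_{l}\sum_i\int_1^2 2^{-i}\langle\theta,\Pi_{2^{-i}\lambda}\theta_l\rangle\,d\lambda=\sum_l\langle\theta,M_w\theta_l\rangle\\&=c\,\nu(0)\int_0^\infty\theta\,\frac{d\rho}\rho=c\,\nu(0)\ln2 .\end{aligned}$$

Hence, for any real function $F$ supported in $\lambda\ge\Lambda>0$ with $|F|\le C$,

$$\|F(M_w)g_0\|=\Big[c\,\nu(0)\int F^2\frac{d\lambda}{\lambda^2}\Big]^{1/2}+O(1/\Lambda).\tag{15}$$

### D. The curved wall

We now carry half-line functions into the waveguide. Related constructions are used for the fractional Laplacian [17].

Near the wall $\chi=b(\sigma)\rho^2+O(\rho^3)$ with $b=|\partial_n\phi_1\,\partial_n\phi_2|$. Hopf's lemma gives $b>0$, and we set $B=\oint b^2d\sigma$. Choose smooth $\zeta_{1,2}(\rho)$ with $\zeta_1^2+\zeta_2^2=1$, where $\zeta_1=1$ for $\rho\le\rho_0/4$ and $\zeta_1=0$ for $\rho\ge\rho_0/2$. Define

$$Tg=\alpha(x)\,g(\rho),\qquad\alpha=b\,\zeta_1J^{-1/2},\qquad R=MT-TM_w .$$

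Then $\|Tg\|^2=B\|\zeta_1g\|^2$. We claim that, for test functions $g$,

$$\|Rg\|+\|[M_w,\zeta_2]g\|\le C\|g\|,\tag{16}$$

and that, for a layer $g$ of width $\varepsilon\le C$,

$$|Rg|\le C\min(1,\rho^2/\varepsilon^2).\tag{17}$$

**Proof of (16).** Up to a bounded operator, $M$ is the sum of a free part and a wall part. The free part is the restriction to $\Omega$ of $cZ$, where $Z=(1-\nabla^2)^{1/2}$. The wall part is $-\int_0^1(4\pi t^3)^{-1/2}Q_t\,dt$. The same splitting holds for $M_w$, with $Z_w=(1-\partial^2)^{1/2}$ and $q_t$.

For the free parts, extend $T$ across the wall using the signed distance. Since $|\nabla\rho|=1$ in the collar, second derivatives cancel in $Y=Z^2T-TZ_w^2$:

$$Yg=-(2\nabla\alpha\cdot\nabla\rho+\alpha\nabla^2\rho)\,g'-(\nabla^2\alpha)\,g .$$

Thus $Y$ is bounded from $H^1$ to $L^2$ and from $L^2$ to $H^{-1}$. By interpolation it is bounded from $H^{1/2}$ to $H^{-1/2}$.

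The operator $X=ZT-TZ_w$ solves $ZX+XZ_w=Y$, so $X=\int_0^\infty e^{-\tau Z}Ye^{-\tau Z_w}d\tau$. Consequently

$$|\langle f,Xg\rangle|\le C\int_0^\infty\|Z^{1/2}e^{-\tau Z}f\|\,\|Z_w^{1/2}e^{-\tau Z_w}g\|\,d\tau\le C\|f\|\|g\| .$$

For the wall parts, use (8) and $\alpha(y)J(y)-\alpha(x)=O(|x-y|+\rho')$. After integration over $\sigma'$, the kernel of $Q_tT-Tq_t$ is at most $Ce^{-(\rho+\rho')^2/Ct}$. Outside the collar each term obeys this bound separately. The time integral is at most $C/(\rho+\rho')$, which is a bounded kernel on $L^2$ by Hilbert's inequality.

The same two arguments, with $T$ replaced by multiplication by $\zeta_2$, bound the commutator. ∎

**Proof of (17).** The wall kernel just obtained contributes at most $C$. So do the bounded remainders in (10) and the $O(t)$ correction to the Gaussian. For the free part, Duhamel's formula and the expression for $Y$ give

$$\big|(e^{c^2t\nabla^2}T-Te^{c^2t\partial^2})g\big|\le C\int_0^t\big[1+\min(1/\varepsilon,\varepsilon/\tau)\big]d\tau .$$

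Its integral against $t^{-3/2}$ over $0<t<1$ is bounded uniformly in $\varepsilon$. Hence $|Rg|\le C$.

For $\rho\ll\varepsilon$, Eq. (9) gives the stronger estimate

$$|(P_tT-Tp_t)g|\le C(\sqrt t+\varepsilon)(\rho^2/t)\,e^{-\varepsilon^2/Ct}.$$

This integrates to $C\rho^2/\varepsilon^2$. The long-time terms are $O(\rho^2)$. ∎

**Applying $M$ twice to $\chi$.** For $s=1,2$, write $\rho^s=\sum_i\rho^s\theta_i$, a sum of $\varepsilon^s$ times layers. For large $\varepsilon$ we have $Tg=0$ and $|TM_wg|\le C\rho^2\varepsilon^{-3}$. For the other layers we use (17). Summing and using (13),

$$M(\alpha\rho^s)=c\,\nu(s)\,\alpha\rho^{s-1}+O\big(\rho^s[1+|\ln\rho|]\big).$$

By (12), the remainder also lies in $\mathcal S^{s-1}$. On discs of radius comparable to $\rho$, interpolate between its size and its derivatives of arbitrarily high order. This places it in $\mathcal S^{s-1/4}$.

Since $\chi-\alpha\rho^2\in\mathcal S^3\subset\mathcal S^{11/4}$, Eq. (12) gives $M\chi-c\,\nu(2)\alpha\rho\in\mathcal S^{7/4}$. One more application gives

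$$M^2\chi=c^2\nu(1)\nu(2)\,Tg_0+\psi_r,\qquad\psi_r\in\mathcal S^{3/4}\subset\operatorname{Dom}M.\tag{18}$$

We have absorbed the test function $\alpha-Tg_0$ into $\psi_r$. Thus $M^2\chi$ has a step at the wall, and this step determines the high resonances.

### E. The resonance strengths

The map $Ug=(B^{-1/2}Tg,\ \zeta_2g)$ is an isometry from $L^2(0,\infty)$ into $L^2(\Omega)\oplus L^2(0,\infty)$. Put $M'=M\oplus M_w$. By (16) and the core property, $R'=M'U-UM_w$ is bounded. Duhamel's formula then gives

$$\|e^{itM'}U-Ue^{itM_w}\|\le C|t|.\tag{19}$$

Let $F$ be a real smooth bump supported in $[\Lambda,\Lambda+\ell]$, with $1\le\ell\le\Lambda$ and $|F^{(l)}|\le C\ell^{-l}$. Set $\xi=\Lambda+i\ell$ and $F_1(\lambda)=(\lambda-\xi)F(\lambda)$. By scaling, the Fourier transform of $F_1$ satisfies $\int|t\hat F_1(t)|\,dt\le C$. So (19) implies $\|F_1(M')U-UF_1(M_w)\|\le C$.

Now use the identity

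$$F(M')U-UF(M_w)=\big[F_1(M')U-UF_1(M_w)-F(M')R'\big](M_w-\xi)^{-1}.$$

The bracket is uniformly bounded. Moreover, $\|(M_w-\xi)^{-1}g_0\|\le C/\Lambda$. This is immediate for the spectrum below $\Lambda/2$. Above $\Lambda/2$, Eq. (15) shows that each unit interval carries a weight of at most $C/\Lambda^2$, and the factors $|\lambda-\xi|^{-2}$ are summable over these intervals.

Since $Ug_0=(B^{-1/2}Tg_0,0)$, we obtain

$$\|F(M)Tg_0\|=B^{1/2}\|F(M_w)g_0\|+O(1/\Lambda).$$

Also $\|F(M)\psi_r\|\le C\|M\psi_r\|/\Lambda$. Combining these estimates with (15) and (18),

$$\|F(M)M^2\chi\|=\Big[A\int F^2\frac{d\lambda}{\lambda^2}\Big]^{1/2}+O(1/\Lambda),\qquad A=c^5\nu(0)\nu(1)^2\nu(2)^2B .$$

By (14), this is the constant in Eq. (3). Replace $F$ by $\lambda F/\Lambda$, which is a bump of the same kind, and square the result:

$$\sum_n\lambda_n^6\,w_nF(\lambda_n)^2=A\int F^2d\lambda+O(\sqrt\ell).\tag{20}$$

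Finally, take any window $(\Lambda,\Lambda+L]$ with $\Lambda\ge2$ and $L\ge1$. Choose bumps $F_i$ inside it with $\sum F_i^2\le1$, and with equality except within unit distance of its ends. Take their widths $\ell_i$ comparable to the distance from the nearer end, with a bounded number of each dyadic size. Then $\sum_i\sqrt{\ell_i}\le C\sqrt L$. By (20) with $\ell=1$, the two end intervals contribute $O(1)$. Summing (20) over $i$ proves Eq. (2).

## III. Results and discussions

**Number of resonances.** Suppose that $A>0$, which is always true for identical atoms. The right side of (2) is positive once $L$ exceeds some $L_0$ that is independent of $\Lambda$. Therefore *every interval of length $L_0$ in $1/a>2$ contains a CIR*. The number $\mathcal N(\Lambda)$ of CIRs with $1/a\le\Lambda$ satisfies

$$\Lambda/L_0-C\le\mathcal N(\Lambda)\le C\Lambda^2 .$$

The order of the lower bound cannot be improved in general. In a circular tube with radial potentials, only radial eigenfunctions couple to $\chi$. The trace of $P_t$ on radial functions is at most

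$$C\int_\Omega t^{-1}\min(1,\sqrt t/|x|)\,d^2x\le Ct^{-1/2}.$$

The counting argument of Sec. II B then gives $\mathcal N(\Lambda)\le C\Lambda$.

**Strengths and widths.** Taking $L=1$ in (2) gives $w_n\le C\lambda_n^{-6}$ for large $\lambda_n$. In the circular tube, where $\mathcal N(\Lambda)\le C\Lambda$, a positive fraction of the resonances must also obey the reverse bound. For any cross-section, partial summation gives

$$\sum_{\lambda_n>\Lambda}w_n=\frac{A}{5\Lambda^5}+O(\Lambda^{-11/2}).\tag{21}$$

Relative to the Born value of $g_{1D}$, the resonance at $a_n=1/\lambda_n$ has a width $w_na_n/\|\chi\|^2=O(a_n^7)$ in $a$.

**Weak attraction.** The high resonances also affect the side $a<0$, far from any pole. Expanding (1) and using (2), we find as $a\to0^-$

$$g_{1D}=\frac{2\pi\hbar^2}{\mu}\Big[\sum_{l=0}^4a^{l+1}\sum_n\lambda_n^lw_n+A\,a^6\ln\frac1{|a|}+O(a^6)\Big].$$

The logarithm is absent from the harmonic result, whose expansion in $a$ is a geometric series.

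**Anisotropy.** The anisotropic harmonic potential of Ref. [4] is an admissible $V_j$. Enclosing it in a smooth wall at any finite distance gives $b>0$, and hence infinitely many CIRs. A distant wall makes $A$ small, but never zero.

For identical atoms in an empty elliptical tube with semi-axes $p$ and $q$, anisotropy enhances the high resonances. Let $e$ be the lowest Dirichlet eigenvalue of $-\nabla^2$. Rellich's identity reads $\oint(\partial_n\phi)^2\,x\cdot n\,d\sigma=2e$, so the Cauchy–Schwarz inequality gives $B\ge4e^2/\oint(x\cdot n)^2d\sigma$. The last integral equals $2\pi p^2q^2/\mathrm{AGM}(p,q)$, where AGM is the arithmetic-geometric mean.

The Faber–Krahn inequality gives $e\ge j_{0,1}^2/pq$, with $j_{0,1}$ the first zero of the Bessel function $J_0$. Hence

$$A\ge\frac{j_{0,1}^4}{4\pi^3(pq)^{7/2}}\,\frac{\mathrm{AGM}(p,q)}{\sqrt{pq}},$$

with equality for the circle. The last factor exceeds one whenever $p\ne q$. Among ellipses of given area, the circle therefore has the smallest $A$.

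**Mass ratio.** The coefficient (3) vanishes only if $\cos2\beta=0$, that is, when the ratio of the heavier to the lighter mass is

$$3+2\sqrt2\approx5.83 .$$

At this ratio the step in (18) disappears, and $\sum_n\lambda_n^6w_n$ converges. The mixture $^{41}$K–$^7$Li, with a ratio near 5.84, lies very close to this point.

The limit of infinite mass ratio gives an independent check of the coefficient. A static heavy atom at a small distance $\rho$ from the wall resonates with the light atom at $1/a=1/2\rho$, by the method of images. The weight above $\Lambda$ is then

$$B\int_0^{1/2\Lambda}\rho^4d\rho=\frac{B}{160\,\Lambda^5}.$$

This agrees with (21), because Eq. (3) gives $A\to B/32$ as $\beta\to\pi/2$.

## IV. Conclusions and remarks

We have extended the count of CIRs from anisotropic harmonic traps to waveguides with an arbitrary smooth hard wall and an arbitrary smooth interior potential. Apart from one mass ratio, there are always infinitely many resonances, and their gaps in $1/a$ are bounded. Their strengths obey Eq. (2). Its coefficient is independent of the collision energy and depends only on the mass ratio and the slopes of the transverse ground states at the wall.

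The result describes windows of resonances. It does not give individual positions or a numerical value of $L_0$, and it leaves open whether the number of CIRs is infinite at the mass ratio $3+2\sqrt2$. In an experiment, the law should apply while $a$ is small compared with the cross-section but large compared with both the interaction range and the wall thickness. The soft optical lattice of Ref. [3] lies outside this setting and is treated in Refs. [6,7].
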